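\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\tp}{\widetilde p}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Heat kernel estimates with exact exponent and optimal error on graphs with regular resistance and volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On volume doubling graphs, the elliptic Harnack inequality together with weak time comparison is shown to be equivalent to a heat kernel estimate whose two sides have the same exponent, with coefficient one. The exponent is built from the resolvent kernel. If it is of size $I$, the error in it is $O(I^{1/3})$ once the time exceeds a fixed multiple of the distance, and $O(I^{1/2})$ in the remaining range. For exponents which are stable under bounded changes of the resolvent kernel, the first error term is best possible, and the second is best possible up to a factor $\sqrt{\log I}$.
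\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Aronson \cite{Ar}, a two-sided heat kernel estimate has usually meant a pair of bounds of the form
\begin{equation}\label{old}
\frac{c\,e^{-CN}}{V}\le \tp_n(x,y)\le \frac{C\,e^{-cN'}}{V},
\end{equation}
where $V$ is the volume of the region which the walk explores by time $n$. On graphs, Delmotte \cite{De} characterized the Gaussian case $N=N'=d(x,y)^2/n$, and Grigor'yan and Telcs \cite{GT1} the sub-Gaussian one. Telcs \cite{T} admitted scaling functions $F(x,R)$ which depend on the center and grow with exponents between $\beta'$ and $\beta$. In his estimate $N=(F/n)^{1/(\beta'-1)}$ and $N'=(F/n)^{1/(\beta-1)}$, where $F=F(x,d(x,y))$, and the lower bound needs $\beta'>1$.

Later work went in two directions. The hypotheses have been simplified, most recently by Eriksson-Bique \cite{EB} and by Li and Sun \cite{LS}. In the conclusion, $N$ and $N'$ have been replaced by a single quantity which counts the links of a chain from $x$ to $y$. For diffusions see Hambly and Kumagai \cite{HK}, Grigor'yan and Telcs \cite{GT2} and, for scaling which depends on the center, Murugan \cite{Mu}, Chang \cite{Ch} and the references there. These results keep the two constants $c,C$ of \eqref{old}, so they give the logarithm of the heat kernel only up to a constant factor.

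The exact exponent is known in the presence of more structure. This is so for fixed points and small times when there is an intrinsic metric (Varadhan \cite{Va}, Hino and Ram\'{\i}rez \cite{HR}), for periodic media (Norris \cite{No}) and for some self-similar fractals (Kumagai \cite{Ku}). In stationary random media, Sznitman \cite{Sz} and Zerner \cite{Ze} obtained it as the Legendre transform of the decay rate of the resolvent.

The present paper determines the exponent on all graphs covered by Theorem 1.1 of \cite{T}, uniformly in $n,x,y$, and finds the optimal order of the error. We start from the Legendre transform of \cite{Sz,Ze}. In this generality it is wrong by a constant factor, because different routes from $x$ to $y$ may be the best at different times. It has to be applied to each link of a chain separately.

\subsection{Basic definitions}

Let $\Gamma$ be an infinite connected graph with edge weights $\mu_{x,y}=\mu_{y,x}>0$, and let $\mu(x)=\sum_y\mu_{x,y}$. The random walk $X_n$ has transition probabilities $P(x,y)=\mu_{x,y}/\mu(x)$ and kernel $p_n(x,y)=P_n(x,y)/\mu(y)$. We put $\tp_n=p_n+p_{n+1}$, and write $p^B_n$ for the kernel of the walk killed outside $B$. For the graph distance $d$ let $B(x,R)=\{y:d(x,y)<R\}$ and $V(x,R)=\mu(B(x,R))$. The mean exit time from $B(x,R)$, starting at $x$, is $E(x,R)$.

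The letters $c,C$ stand for positive constants which depend only on the constants in the hypotheses, and $a\simeq b$ means $ca\le b\le Ca$.

\begin{definition}
We use the following conditions.
\begin{itemize}
\item[$(p_0)$] $P(x,y)\ge p_0>0$ whenever $x\sim y$.
\item[$(VD)$] $V(x,2R)\le CV(x,R)$.
\item[$(wTC)$] $E(x,R)\le CE(y,R)$ for $y\in B(x,R)$.
\item[$(H)$] $\max_{B(x,R)}u\le C\min_{B(x,R)}u$ if $u\ge0$ is harmonic in $B(x,2R)$.
\end{itemize}
\end{definition}

\begin{definition}
The class $W_0$ consists of the functions $F:\Gamma\times\mathbb N\to\mathbb R$ such that $F(x,R)\ge cR^2$, $F(x,R+1)\ge F(x,R)+1$ and, for some $\beta>1$, $\beta'>0$,
\[
c(R/r)^{\beta'}\le \frac{F(x,R)}{F(y,r)}\le C(R/r)^{\beta}\qquad(R>r,\ y\in B(x,R)).
\]
For $t>0$ put $f(x,t)=\min\{R\ge1:F(x,R)\ge t\}$ and $V_t(x)=V(x,f(x,t))$. The upper estimate $UE(F)$ says that, for some $\beta>1$,
\[
p_n(x,y)\le\frac{C}{V_n(x)}\exp\Big[-c\Big(\frac{F(x,d(x,y))}n\Big)^{\frac1{\beta-1}}\Big].
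\]
The particular lower estimate $PLE(F)$ says that, for some $\delta,\varepsilon_0\in(0,1)$,
\[
\tp^{\,B(x,R)}_n(x,y)\ge \frac c{V_n(x)}\quad\text{if }d(x,y)<n\wedge\delta f(x,n),\ \ n\le\varepsilon_0F(x,R).
\]
\end{definition}

\begin{definition}
For $\lambda>0$ the resolvent kernel is $G_\lambda(x,y)=\sum_{s\ge0}e^{-\lambda s}p_s(x,y)$. For $t>0$ we set
\[
K_t(x,y)=\inf_{\lambda>0}e^{\lambda t}G_\lambda(x,y),\qquad
L_t(x,y)=\log_+\frac{t}{V_t(x)K_t(x,y)} .
\]
\end{definition}

These are quantities of potential theory. Up to the factor $e^{\lambda}$, $G_\lambda(x,y)$ is the voltage at $y$ caused by a unit current entering at $x$, when every vertex $u$ is grounded through the conductance $(e^\lambda-1)\mu(u)$.

\begin{definition}
Let $n\ge d(x,y)\vee1$, $1\le k\le n$, $\tau=n/k$ and
\[
\mathcal T=\{(t_1,\dots,t_k)\in[\tau/2,2\tau]^k:\ t_1+\dots+t_k\le n+1\}.
\]
A chain is any sequence of vertices $z=(z_0,\dots,z_k)$ with $z_0=x$, $z_k=y$. Its action and its weight are
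\[
a(z)=\inf_{\mathcal T}\sum_{i=1}^kL_{t_i}(z_{i-1},z_i),\qquad
\omega(z)=\prod_{i=1}^{k-1}\frac{\mu(z_i)}{V_\tau(z_i)} .
\]
We define the following functions of $n,x,y$:
\begin{equation}\label{AS}
A_k=\min_za(z),\qquad S_k=-\log\sum_ze^{-a(z)}\omega(z),\qquad I=1+L_{n+1}(x,y).
\end{equation}
\end{definition}

\begin{definition}
The sharp estimate $SE(F)$ holds if there are constants such that the following is true whenever $n\ge d\vee1$, where $d=d(x,y)$. Let $\gamma=1/3$ if $n\ge C_0d$ and $\gamma=1/2$ otherwise, and let $S=S_k$ with $k=n\wedge\lceil I^\gamma\rceil$. Then
\begin{equation}\label{SE}
\frac{\exp(-S-CI^\gamma)}{V(x,f(x,n))}\le\tp_n(x,y)\le\frac{\exp(-S+CI^\gamma)}{V(x,f(x,n))}.
\end{equation}
Moreover $cI-C\le S\le CI$ and $I\ge c(F(x,d)/n)^{1/(\beta-1)}$, while $I\le C$ if $d<n\wedge\delta f(x,n)$.
\end{definition}

\subsection{Statement of the results}

\begin{theorem}\label{t1}
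For a weighted graph with $(p_0)$ and $(VD)$ the following are equivalent:
\begin{enumerate}
\item $(wTC)$ and $(H)$;
\item $UE(F)$ and $PLE(F)$ for some $F\in W_0$;
\item $SE(F)$ for some $F\in W_0$ with $F(\cdot,1)$ bounded.
\end{enumerate}
If they hold, one can take $F=E$.
\end{theorem}

The equivalence of 1 and 2 is from \cite[Theorem 1.1]{T}, where they are also shown to be equivalent to Green kernel bounds and to a pair of parabolic mean value inequalities. Statement 3 sharpens the two-sided estimate of \cite[Theorem 1.2]{T}, and it does not need $\beta'>1$. It follows from a result for all $k$. Write
\[
\Phi=-\log\big(V_n(x)\,\tp_n(x,y)\big).
\]

\begin{theorem}\label{t2}
Assume $(p_0)$, $(VD)$, $(wTC)$, $(H)$ and let $F=E$. For all $n\ge d(x,y)\vee1$ and $1\le k\le n$ we have $1+\Phi_+\simeq I$ and
\begin{align}
|\Phi-S_k|&\le C\,(k+I/k^j),\label{main1}\\
|S_k-A_k|&\le Ck\log(2+I/k).\label{main2}
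\end{align}
Here $j=1$ is always allowed, and $j=2$ is allowed if $n\ge C_0d(x,y)$.
\end{theorem}

Thus for $n\ge C_0d(x,y)$ and a suitable $k$, the least action $A_k$ of a single chain already gives $\Phi$ up to $O(I^{1/3}\log^{2/3}(1+I))$.

\begin{corollary}\label{cor}
Let two weights $\mu,\mu'$ on $\Gamma$ satisfy the hypotheses of Theorem \ref{t2}, and let $G_\lambda(x,y)\simeq G'_\lambda(x,y)$ uniformly in $\lambda,x,y$. Then for $n\ge d(x,y)\vee 1$, with $\gamma$ as in $SE(F)$,
\[
e^{-CI^\gamma}\le\tp_n(x,y)/\tp^{\,\prime}_n(x,y)\le e^{CI^\gamma}.
\]
\end{corollary}

One would like to have a constant, or at least a power of $I$, in place of $e^{CI^\gamma}$. (For related questions on the equivalence of heat kernels see \cite{GP}.) This is impossible even in the Gaussian case.

\begin{theorem}\label{t3}
Consider graphs with two weights $\mu,\mu'$ which satisfy the hypotheses of Corollary \ref{cor} and $E(x,R)\simeq R^2$, all with absolute constants. For every large $k$ each of the following occurs for such a graph and some $n\ge d(x,y)$:
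\begin{enumerate}
\item $\tp_n(x,y)\ge e^{ck}\tp^{\,\prime}_n(x,y)$ with $I\simeq k^3$ and $n\simeq h\,d(x,y)$, where the integer $h\ge1$ can be prescribed;
\item $\tp_n(x,y)\ge e^{ck}\tp^{\,\prime}_n(x,y)$ with $I\le Ck^2\log k$;
\item $\Phi\ge(1+c)I$ with $I\simeq k^2$.
\end{enumerate}
\end{theorem}

By 1, no expression can give $\Phi$ up to $o(I^{1/3})$ and also change by only $o(I^{1/3})$ when the resolvent kernels change by bounded factors. By 2, the power $1/2$ cannot be lowered for $n<C_0d(x,y)$. In that range a factor $\sqrt{\log I}$ separates the theorem from the example, and we do not close this gap. By 3, one link is not enough.

The new points are therefore the following:
\begin{enumerate}
\item an exponent common to both sides of the estimate, in the whole range $n\ge d(x,y)$ and without periodicity, self-similarity or stationarity;
\item the error term $I^{1/3}$ and its optimality;
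\item the change of the power from $1/3$ to $1/2$ when time and distance are comparable.
\end{enumerate}
The proof borrows the splitting technique of Nummelin \cite{Nu}, the extraction of a Bernoulli part used for local limit theorems by McDonald \cite{Mc}, and the extreme point argument behind the Shapley--Folkman lemma \cite{St}.

Section \ref{s2} collects consequences of \cite{T}. Section \ref{s3} studies a single link. Section \ref{s4} joins the links and proves Theorems \ref{t1} and \ref{t2} and Corollary \ref{cor}. Theorem \ref{t3} is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We use the following result of Telcs (\cite{T}, Theorems 1.1, 3.1, 4.3 and Corollary 4.1).

\begin{theorem}\label{tT}
Under $(p_0)$ and $(VD)$, statements 1 and 2 of Theorem \ref{t1} are equivalent. They imply $E\in W_0$, $UE(E)$ and $PLE(E)$. They also imply that $E(x,2R)$ is comparable to the product of the resistance and the volume of the annulus $B(x,2R)\setminus B(x,R)$.
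\end{theorem}

Until Subsection \ref{sret} we assume the hypotheses of Theorem \ref{t2}, so $F=E$ and $1\le F(x,1)\le1/p_0$.

\subsection{Volume and scaling}

Since $F(x,f(x,t))\simeq t$ for $t\ge1/2$, the definition of $W_0$ and $(VD)$ give, for $t\ge s\ge1/2$,
\begin{equation}\label{reg}
\begin{gathered}
c(t/s)^{1/\beta}\le f(x,t)/f(x,s)\le C(t/s)^{1/\beta'},\qquad f(x,t)\le C\sqrt t,\\
\Big|\log\frac{f(y,t)}{f(x,t)}\Big|+\Big|\log\frac{V_t(y)}{V_t(x)}\Big|\le C\log\Big(2+\frac{d(x,y)}{f(x,t)}\Big).
\end{gathered}
\end{equation}
These will be used without further mention. By $UE$ and $(VD)$,
\begin{equation}\label{U}
p_s(u,v)\le C/V\big(u,d(u,v)\vee f(u,s)\big)\qquad(s\ge1).
\end{equation}
For a small constant $\delta_0\le1/4$ put
\[
r(u,m)=\lfloor\delta_0f(u,m)\rfloor,\qquad D(u,m)=\{v:d(u,v)\le r(u,m)\}.
\]
There is $m_0\ge4$ such that $r(u,m)\ge1$ for $m\ge m_0$, and by $PLE$
\begin{equation}\label{N}
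\tp_s(v,w)\ge c/V_s(u)\qquad(s\ge m\ge m_0,\ \ v,w\in D(u,m)).
\end{equation}
Note that $K_t$ increases with $t$ and $K_t\ge\sum_{s\le t}p_s$. Hence $L_{t'}\le L_t+C$ for $1/2\le t\le t'\le4t$, and
\begin{equation}\label{Lnear}
L_t(v,w)\le C\qquad(t\ge4m_0,\ \ v,w\in D(u,\lfloor t/2\rfloor)).
\end{equation}
Also $L_t(u,v)<\infty$ if and only if $t\ge d(u,v)$, and $S_1=A_1=I+O(1)$.

\subsection{A Harnack inequality for the kernels}

\begin{lemma}\label{lH}
Let $m\ge m_0$, $d(u,v)\ge r(u,m)$ and $u'\in D(u,m)$. Then
\begin{align}
G_\lambda(u,v)&\le CG_\lambda(u',v)&&(\lambda\le2/m),\label{H1}\\
p_s(u,v)&\le C\tp_{s+i}(u,v)&&(s\ge0,\ 0\le i\le m).\label{H2}
\end{align}
\end{lemma}

\begin{proof}
The walk from $v$ first meets $D(u,m)$ at a vertex $w$ with $d(u,w)=r(u,m)$. For such $w$ and all $s\ge0$, \eqref{U} and \eqref{N} give
\[
p_s(w,u)\le C/V_{s+m}(u)\le C\tp_{s+m}(w,u').
\]
By the strong Markov property, $p_s(v,u)\le C\tp_{s+m}(v,u')$. Multiplying by $e^{-\lambda s}$ and summing, we get \eqref{H1}. The same inequality with $i$ in place of $m$ gives \eqref{H2} for $i\ge m_0$. For $i<m_0$ use $p_{s+2}\ge p_0\,p_s$, where $p_0$ is the constant in $(p_0)$.
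\end{proof}

\subsection{The number of chains}

\begin{lemma}\label{lE}
For $0<\varepsilon\le1$ we have $\sum_ze^{-\varepsilon a(z)}\omega(z)\le(2/\varepsilon)^{Ck}$. Consequently $S_k\ge-Ck$, and if $C_1$ is large and $a_*=2(S_k)_++C_1k$, then
\begin{equation}\label{tail}
\sum_{a_*<a(z)<\infty}(1+a(z))e^{-a(z)}\omega(z)\le\tfrac12e^{-S_k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in[\tau/2,2\tau]$ and $\rho=d(u,v)/f(u,\tau)$. If $\rho\ge1$, then by $UE$
\[
K_t(u,v)\le eG_{1/t}(u,v)\le\sum_{s\ge1}\frac C{V_s(u)}\exp\Big[-\frac st-c\Big(\frac{\rho^{\beta'}t}s\Big)^{\frac1{\beta-1}}\Big]\le\frac{Ct}{V_t(u)}e^{-c\rho^c}.
\]
So $L_t(u,v)\ge c\rho^c-C$ for all $u,v$. Summing over dyadic annuli,
\[
\sum_v e^{-\varepsilon c\rho^c}\frac{\mu(v)}{V_\tau(v)}\le C+C\sum_{i\ge0}2^{Ci}e^{-\varepsilon c2^{ci}}\le(2/\varepsilon)^C.
\]
Drop the last link of the chain and sum over $z_{k-1},\dots,z_1$ in turn. This proves the first claim. The others follow with $\varepsilon=1$ and $\varepsilon=1/4$, since $(1+a)e^{-a}\le4e^{-a_*/2}e^{-a/4}$ for $a>a_*$.
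\end{proof}

\section{Properties of the travel time}\label{s3}

Fix $u,v\in\Gamma$. For $\lambda>0$ the travel time from $u$ to $v$ is the random variable $T$ with
\[
\PP(T=s)=e^{-\lambda s}p_s(u,v)/G_\lambda(u,v).
\]
Its mean $M(\lambda)$ is continuous and decreases to $d(u,v)$ as $\lambda\to\infty$. The function $\varphi(\lambda)=\lambda t+\log G_\lambda(u,v)$ has $\varphi'=t-M$ and $\varphi''=\operatorname{Var}T$. In particular, if $M(\lambda_1)\le t$, the infimum defining $K_t(u,v)$ can be restricted to $\lambda\le\lambda_1$.

\subsection{The Bernoulli part}

\begin{lemma}\label{lB}
There are constants $\lambda_0\le1/m_0$ and $C_2$ such that the following holds for $\lambda\le\lambda_0$ and $M=M(\lambda)$.
\begin{enumerate}
\item $\PP(T\ge s)\le\exp(C(1+\lambda M)-\lambda s)$ for all $s\ge0$.
\item If $\lambda M\ge C_2$, then $d(u,v)\ge cf(u,1/\lambda)$. Moreover there are integers $\ell\simeq1/\lambda$, $J\simeq\lambda M$ and, on a suitable probability space, an event $\Omega$ with $\PP(\Omega^c)\le e^{-c\lambda M}$ such that, given $\Omega$,
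\[
T=T'+\ell(\xi_1+\dots+\xi_J),
\]
where $T',\xi_1,\dots,\xi_J$ are independent and the $\xi_i$ are fair signs. In particular $\operatorname{Var}T\ge cM/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\lceil1/\lambda\rceil$ and $h=G_\lambda(\cdot,v)$. Let $N(w)$ be the least number of steps in a sequence $v=w_0,w_1,\dots,w$ with $w_{i+1}\in D(w_i,m)$, and let $N=N(u)$. If $v\in D(w_i,m)$, then $h(w_{i+1})\ge cm/V_m(v)$ by \eqref{N}. Otherwise $h(w_{i+1})\ge ch(w_i)$ by \eqref{H1}. Hence $h(u)\ge c^{N+1}m/V_m(v)$. As $p_s(u,v)\le C/V_m(v)$ for $s\ge m$, we get
\begin{equation}\label{TN}
\PP(T\ge s)\le\exp(C(1+N)-\lambda s),\qquad\text{and so}\qquad\lambda M\le C(1+N).
\end{equation}

The Markov chain with transition probabilities $e^{-\lambda}P(w,w')h(w')/h(w)$ is killed only at $v$. Started at $u$, its total number of steps has the law of $T$. We divide its path into rounds.

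Put $R_w=f(w,m/\varepsilon_0)$ and $B_w=B(w,R_w)$. By $PLE$, for each $w'\in D(w,m)$ there is $i=i(w,w')\in\{m,m+1\}$ with $p_i^{B_w}(w,w')\ge c/V_m(w)$. With $q=2\lfloor m/4\rfloor$, the spectral theorem gives
\[
|p^{B_w}_i(w,w')-p^{B_w}_{i+2\ell}(w,w')|\le\sup_{|\rho|\le1}|\rho|^{i-q}(1-\rho^{2\ell})\sqrt{p_q(w,w)p_q(w',w')}\le\frac{C\ell}{mV_m(w)} .
\]
Take $\ell=\lfloor c'm\rfloor$ with $c'$ small, and $\lambda_0$ so small that $\ell\ge1$. Then $p^{B_w}_{i+2\ell}(w,w')\ge c/V_m(w)$ as well.

In a round started at $w$, we draw a duration uniformly from $\{m,m+1,m+2\ell,m+2\ell+1\}$ and run the chain for that long, or until it leaves $B_w$ if this happens first. Following a geodesic shows that $|N(w)-N(w')|\le C'$ for $d(w,w')\le R_w$. So the first $N'=\lfloor N/(2C')\rfloor$ rounds all start at points $w$ with $d(w,v)>R_w$, and the chain survives them.

By \eqref{H1}, such a round ends at $w'\in D(w,m)$ after exactly $i(w,w')+\ell+\ell\xi$ steps with probability at least $c\mu(w')/V_m(w)$, for each $\xi=\pm1$. Its end point and length can therefore be generated by tossing a coin with a fixed success probability $c_0$. On success, choose $w'$ from the normalized measure on $D(w,m)$ and, independently, a fair sign $\xi$. On failure, use the remaining part of the law. The signs contribute $\ell\xi$ each to $T$ and influence nothing else.

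It follows that $M\ge c_0N'm$, so $N\le C(1+\lambda M)$, and \eqref{TN} gives 1. If $\lambda M\ge C_2$ with $C_2$ large, then $N'\simeq\lambda M$ and $d(u,v)>R_u$. Let $\Omega$ be the event that at least $J=\lfloor c_0N'/2\rfloor$ of the $N'$ coins succeed, and use the signs of the first $J$ successes. This gives 2.
\end{proof}

\subsection{The size of the tilt}

\begin{lemma}\label{lS}
There is $\Lambda\ge4$ such that if $\lambda\le\lambda_0$, $M(\lambda)\ge t$ and $\lambda t\ge\Lambda$, then
\[
e^{\lambda t}G_\lambda(u,v)\le e^{-\lambda t/\Lambda}\,t/V_t(u).
\]
Consequently $\lambda\le\lambda_0$ and $M(\lambda)\ge t$ imply $\lambda t<\Lambda(1+L_t(u,v))$.
\end{lemma}

\begin{proof}
The function $\varphi$ is nonincreasing on $(0,\lambda]$. For large $\Lambda$, Lemma \ref{lB} gives $\varphi''\ge ct/\lambda$ on $[\lambda/2,\lambda]$ and $d(u,v)\ge cf(u,1/\lambda)$. Thus
\[
\varphi(\lambda)\le\varphi(\lambda/2)-c\lambda t\le\varphi(1/t)-c\lambda t.
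\]
By \eqref{U}, $e^{\varphi(1/t)}\le Ct/V(u,d(u,v))\le C(\lambda t)^Ct/V_t(u)$. Now increase $\Lambda$.
\end{proof}

\begin{lemma}\label{lP}
Let $\tau\ge1$ and let $\zeta$ be a random integer in $[\tau/2,2\tau]$ with mean $t$. If $L=L_t(u,v)<\infty$, then
\[
\exp\EE\log p_\zeta(u,v)\le C(1+L)e^{-L}/V_\tau(u).
\]
\end{lemma}

\begin{proof}
By \eqref{U} we may assume that $L$ is large, so that $K_t=e^{-L}t/V_t(u)$. Put $\lambda_1=\Lambda(1+L)/t$. Since $\EE\log p_\zeta=\lambda t+\EE\log(e^{-\lambda\zeta}p_\zeta)$, it suffices to prove
\[
e^{-\lambda s}p_s(u,v)\le C\lambda_1G_\lambda(u,v)\qquad(s\ge0)
\]
for a set of $\lambda$ over which the infimum of $e^{\lambda t}G_\lambda$ is $K_t$. If $\lambda_1>\lambda_0$, this is trivial for all $\lambda$. Otherwise $M(\lambda_1)<t$ by Lemma \ref{lS}, so only $\lambda\le\lambda_1$ matters. Let $m=\lceil1/\lambda_1\rceil\le\lfloor t/2\rfloor$. As $L$ is large, \eqref{Lnear} shows that $v\notin D(u,m)$. Summing \eqref{H2} over $0\le i\le m$ gives the claim.
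\end{proof}

\begin{lemma}\label{lT}
There is $C_3$ with the following property. If $L=L_t(u,v)$ and $m=\lfloor t/(C_3(1+L))\rfloor\ge1/\lambda_0$, then $L_t(u',v')\le L+C$ for all $u'\in D(u,m)$, $v'\in D(v,m)$.
\end{lemma}

\begin{proof}
If $d(u,v)<f(u,m)\vee f(v,m)$, then $u',v'$ are within $Cf(u,m)$ of $u$, and \eqref{Lnear} applies when $C_3$ is large. Otherwise \eqref{H1} can be used in each variable, and for $\lambda\le1/m$
\[
e^{\lambda t}G_\lambda(u',v')\ge cK_t(u,v)\ge ce^{-L}t/V_t(u'),
\]
with $c$ independent of $C_3$. Take $\lambda=1/m$ and compare with Lemma \ref{lS}. For large $C_3$ the mean travel time from $u'$ to $v'$ must be less than $t$. So only $\lambda\le1/m$ matters for $K_t(u',v')$.
\end{proof}

\subsection{The lower estimate for one link}

\begin{proposition}\label{pL}
Let $t\ge1/2$ and $t>d(u,v)$. There is $\lambda\ge1/t$ with
\begin{equation}\label{lam}
t(\lambda\wedge1)\le C(1+L_t(u,v))
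\end{equation}
and the following two properties. In each, $Y$ is a suitable centered random variable with $|Y|\le Ct/(\lambda\vee1)$, and $\psi:\mathbb R\to[0,\infty)$ is an arbitrary nonincreasing function.
\begin{enumerate}
\item[(a)] $\sum_sp_s(u,v)\psi(s)\ge cK_t(u,v)\,\EE[e^{\lambda Y}\psi(t+Y)]$.
\item[(b)] If $\lambda\le\lambda_0$ and $\sigma=\sqrt{t/\lambda}$, then
\[
\sum_sp_s(u,v)\psi(s)\ge cK_t(u,v)\,\EE\int_{-c_1t}^{c_1t}e^{\lambda(Y+\eta)}\psi(t+Y+\eta)\,e^{-C\eta^2/\sigma^2}\frac{d\eta}\sigma .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large constant $\kappa$ and take the least $\lambda\ge\kappa/t$ with $M=M(\lambda)\le t$. Either $\lambda=\kappa/t$ or $M=t$, so $0\le t-M\le\kappa/\lambda$. In the first case \eqref{lam} is trivial. In the second it is Lemma \ref{lS} applied to $\lambda\wedge\lambda_0$. We have
\[
\sum_sp_s\psi(s)=G_\lambda\,\EE[e^{\lambda T}\psi(T)]\ge K_t\,\EE[e^{\lambda(T-t)}\psi(T)],
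\]
and
\begin{equation}\label{idle}
e^{\lambda(T-t)}\psi(T)\ge ce^{\lambda Z}\psi(t+Z)\quad\text{whenever }0\le t+Z-T\le C/\lambda .
\end{equation}

(a) Let $s_0=0$ if $\lambda\le\lambda_0$ and $s_0=d(u,v)$ otherwise. Then $W=\lambda(T-s_0)\ge0$ satisfies $\PP(W\ge w)\le e^{b-w}$ with $b=Ct(\lambda\wedge1)\ge1$. For $\lambda\le\lambda_0$ this is Lemma \ref{lB}. For $\lambda>\lambda_0$ it follows from $P_s\le1$ and $P_{s_0}(u,v)\ge p_0^{\,t}$. Hence $\PP(W\le2b)\ge1/2$ and $\EE[W;W>2b]\le2$. So conditioning on $W\le2b$ lowers the mean of $T$ by at most $2/\lambda$. Under this conditioning let $Y$ be $T$ minus its mean, and apply \eqref{idle} with $Z=Y$.

(b) If $M<t/2$, then $\lambda=\kappa/t$ and $\PP(T\le3t/4)\ge1/3$. Take $Y=0$, apply \eqref{idle} with $Z=\eta$ for $|\eta|\le t/4$, and integrate.

If $M\ge t/2$, then part 2 of Lemma \ref{lB} applies. Let $\Omega'=\Omega\cap\{|T'|\le C't\}$ with $C'$ large. By part 1 of that lemma, $\PP(\Omega'^c)\le Ce^{-c\lambda t}$ and $\EE T^2\le Ct^2$, with constants independent of $\kappa$. By the Cauchy--Schwarz inequality, $e_0=\EE[T\mid\Omega']-M$ satisfies $|e_0|\le Cte^{-c\lambda t}\le\ell$ if $\kappa$ is large. Condition on $\Omega'$ and put
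\[
Y=T'-\EE[T'\mid\Omega'],\qquad \eta=\ell(\xi_1+\dots+\xi_J)+e_0+U,
\]
where $U$ is independent and uniform on $[0,2\ell]$. Then $t+Y+\eta-T=t-M+U$, so \eqref{idle} applies with $Z=Y+\eta$. The variable $\eta$ is independent of $Y$. We have $\ell J\simeq t$, $\ell\sqrt J\simeq\sigma$ and, by Stirling's formula,
\[
2^{-J}\binom Ji\ge cJ^{-1/2}e^{-(2i-J)^2/J}\qquad(0\le i\le J).
\]
So the density of $\eta$ is at least $c\sigma^{-1}e^{-C\eta^2/\sigma^2}$ on $[-c_1t,c_1t]$.
\end{proof}

\section{Heat kernel estimates}\label{s4}

Fix $x,y,n,k$ as in Theorem \ref{t2}, and write $d=d(x,y)$.

\subsection{The upper estimate}

\begin{proposition}\label{pU}
$S_k\le\Phi+Ck+\log(1+\Phi_+)$.
\end{proposition}

\begin{proof}
Let $\mathcal T_0$ be the set of integer points of $\mathcal T$ with sum $n$ or $n+1$. For a chain $z$ put
\[
Z^+(z)=\sum_{s\in\mathcal T_0}\prod_{i=1}^kp_{s_i}(z_{i-1},z_i).
\]
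Suppose $Z^+(z)>0$. Let $\zeta$ be a random point of $\mathcal T_0$ with law proportional to the summands, and let $(t_i)\in\mathcal T$ be its mean. Given $\zeta_1,\dots,\zeta_{k-1}$, there are at most two values of $\zeta_k$. By subadditivity of the entropy $\mathcal H$,
\[
\log Z^+(z)=\mathcal H(\zeta)+\sum_i\EE\log p_{\zeta_i}\le\log2+\sum_{i<k}\big(\mathcal H(\zeta_i)+\EE\log p_{\zeta_i}\big)+\EE\log p_{\zeta_k},
\]
where $p_{\zeta_i}$ is evaluated at $(z_{i-1},z_i)$. By Jensen's inequality, for every $\lambda\ge0$
\[
\mathcal H(\zeta_i)+\EE\log p_{\zeta_i}\le\lambda t_i+\log\sum_{\tau/2\le s\le2\tau}e^{-\lambda s}p_s(z_{i-1},z_i).
\]
So the left side is at most $\log K_{t_i}$, and by \eqref{U} at most $\log(C\tau/V_\tau(z_{i-1}))$. It is therefore at most $-L_{t_i}+\log(C\tau/V_\tau(z_{i-1}))$. For the last link use Lemma \ref{lP}. Since $(1+a)e^{-a}$ decreases,
\[
Z^+(z)\le C^k\tau^{k-1}(1+a(z))e^{-a(z)}\prod_{i=0}^{k-1}V_\tau(z_i)^{-1}.
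\]

Each of the sums $n$, $n+1$ is attained by at least $(\tau/4)^{k-1}$ points of $\mathcal T_0$. Indeed, for $\tau\ge2$ choose the $i$-th partial sum within $\tau/4$ of $i\tau$, and for $\tau<2$ use the parts $1$ and $2$. By the Chapman--Kolmogorov equation,
\[
(\tau/4)^{k-1}\tp_n(x,y)\le\sum_zZ^+(z)\prod_{i=1}^{k-1}\mu(z_i).
\]
Now $V_n(x)\le C^kV_\tau(x)$ and \eqref{tail} give $e^{-\Phi}\le C^k(2+a_*)e^{-S_k}$. Thus $S_k\le\Phi+Ck+\log(1+(S_k)_+)$. This implies first $(S_k)_+\le2\Phi_++Ck$ and then the claim.
\end{proof}

\subsection{The lower estimate}

The travel time of a link need not be concentrated near its mean. The next lemma lets the deviations of all links but two cancel each other.

\begin{lemma}\label{lR}
Let $Y_1,\dots,Y_k$ be independent and centered, with $|Y_i|\le\varrho_i$. Let $\lambda_i\in\mathbb R$, $e_i=\pm1$ and $0<\varepsilon\le1/2$. With probability at least $2^{-k}\varepsilon^2$ there are $y_i\in[-\varrho_i,\varrho_i]$ such that
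\begin{enumerate}
\item $\sum y_i=\sum\lambda_iy_i=0$;
\item $|Y_i-y_i|\le2\varepsilon\varrho_i$ for all $i$ with at most two exceptions;
\item $e_i(Y_i-y_i)\ge0$ for the exceptional $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A centered law is a mixture of centered laws on at most two points, so we may assume that each $Y_i$ is of this kind. If a value of $Y_i$ has probability at least $1-\varepsilon$, it lies within $2\varepsilon\varrho_i$ of $0$. We then put $y_i=0$ and require $Y_i$ to take this value, at the cost of a factor at least $1/2$.

For each of the other $k'$ indices let $H_i\ge0$ be the affine function on the interval between the two values of $Y_i$ which equals $-\log\PP(Y_i=\cdot)$ at the end points. Then $H_i(0)$ is the entropy of $Y_i$, so $H_i(0)\le\log2$. Minimize $\sum H_i(y_i)$ under the two constraints in 1. The minimum is at most $k'\log2$. It is attained at an extreme point, where all but at most two of the $y_i$ are end points. With probability at least $2^{-k'}$ we have $Y_i=y_i$ at all these end points. Each remaining $Y_i$ satisfies 3 with probability at least $\varepsilon$.
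\end{proof}

\begin{proposition}\label{pC}
Let $z$ be a chain with $a=a(z)<\infty$. Then
\[
Z^-(z):=\sum_{s_1+\dots+s_k\le n+1}\ \prod_{i=1}^kp_{s_i}(z_{i-1},z_i)\ge e^{-a-C(k+a/k^j)}\prod_{i=0}^{k-1}\frac\tau{V_\tau(z_i)}
\]
with $j=1$. There is $c_2>0$ such that this holds with $j=2$ if $a\le c_2n$.
\end{proposition}

\begin{proof}
Take a nearly optimal point of $\mathcal T$ and add $1/(2k)$ to each coordinate. We obtain $t_i\simeq\tau$ with
\[
t_i>d(z_{i-1},z_i),\qquad\sum t_i\le n+\tfrac32,\qquad\sum L_{t_i}(z_{i-1},z_i)\le a+Ck.
\]
Put $b=a+k$ and $K=\prod K_{t_i}(z_{i-1},z_i)$. It suffices to prove $Z^-(z)\ge e^{-C(k+b/k^j)}K$.

Let $\lambda_i$ be given by Proposition \ref{pL} for the $i$-th link, and let $\varrho_i=Ct_i/(\lambda_i\vee1)$ be the bound for $|Y_i|$. Then
\begin{equation}\label{rho}
\varrho_i\le C\tau,\qquad\lambda_i\varrho_i\le C\tau(\lambda_i\wedge1),\qquad\sum\tau(\lambda_i\wedge1)\le Cb.
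\end{equation}
So at least half of the indices have $\lambda_i\wedge1\le\lambda^*:=C'b/n$. Choose $c_2$ so that $b\le2c_2n$ implies $\lambda^*\le\lambda_0$. The constant $k_0$ below is fixed in step 3.

\emph{1. The case $k\le k_0$.} It suffices to show that $\sum_{s\le t}p_s\ge e^{-C(1+L_t)}K_t$ for each link $(u,v,t)$. If $\lambda\le\lambda_0$, use (b) with $\psi=1_{(-\infty,t]}$. By Markov's inequality $\PP(Y\le c_1t/2)\ge c$, and integration over $\eta\in[-c_1t,-c_1t/2]$ gives the lower bound $e^{-C\lambda t}K_t$. If $\lambda>\lambda_0$, use $\sum_{s\le t}p_s\ge p_0^{\,t}/\mu(v)$ and $K_t\le e^tG_1\le2e^t/\mu(v)$. In both cases \eqref{lam} completes the argument.

In the other two cases we apply Proposition \ref{pL} to one link after another. This is possible because $1\{\sum s_i<n+2\}$ is nonincreasing in each variable.

\emph{2. The case $b>2c_2n$.} By (a), with independent $Y_i$,
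\[
Z^-(z)\ge c^kK\,\EE\Big[e^{\sum\lambda_iY_i};\ \sum Y_i<\tfrac12\Big].
\]
Use Lemma \ref{lR} with all $e_i=-1$ and $\varepsilon=c/n$, $c$ small. On its event, \eqref{rho} gives $\sum Y_i=\sum(Y_i-y_i)\le1/4$ and $\sum\lambda_iY_i=\sum\lambda_i(Y_i-y_i)\ge-C\tau$. Since $\log n\le k+\tau$, we get $Z^-(z)\ge e^{-C(k+\tau)}K$, and $\tau\le Cb/k$. If in addition $a\le c_2n$, then $k>c_2n$ and $\tau\le C$.

\emph{3. The case $k>k_0$ and $b\le2c_2n$.} The set $\mathcal I=\{i:\lambda_i\le\lambda^*\}$ has at least $k/2$ elements. Use (b) on $\mathcal I$, and (a) elsewhere with $\eta_i=0$:
\[
Z^-(z)\ge c^kK\,\EE\int e^{\sum\lambda_i(Y_i+\eta_i)}\,1\Big\{\sum(Y_i+\eta_i)\le0\Big\}\prod_{i\in\mathcal I}e^{-C\eta_i^2/\sigma_i^2}\frac{d\eta_i}{\sigma_i},
\]
where the integral is over $|\eta_i|\le c_1t_i$. Let $\bar\lambda\in[c/\tau,\lambda^*]$ be the average of $\lambda_i$ over $\mathcal I$. Use Lemma \ref{lR} with $\varepsilon=1/(2b)$ and with $e_i$ the sign of $\lambda_i-\bar\lambda$. By \eqref{rho}, $\sum(\lambda_i+\bar\lambda)\varrho_i\le Cb$. So on the event of the lemma the sum $R=\sum Y_i$ satisfies
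\[
|R|\le C\tau,\qquad\sum\lambda_iY_i=\bar\lambda R+\sum(\lambda_i-\bar\lambda)(Y_i-y_i)\ge\bar\lambda R-C.
\]

We now share the excess $R$ among the links in $\mathcal I$. Put $\bar\eta=-(R+1/\bar\lambda)/|\mathcal I|$, so that $|\bar\eta|\le C\tau/k$. Let $\eta_i=\bar\eta+U_i$, where the $U_i$ are independent and uniform on $[-c_1\sigma_i/2,c_1\sigma_i/2]$. As $\sigma_i\le t_i$, we have $|\eta_i|\le c_1t_i$ if $k_0$ is large. Moreover
\[
\sum_{i\in\mathcal I}\frac{\bar\eta^2}{\sigma_i^2}\le Ck\Big(\frac\tau k\Big)^2\frac{\lambda^*}\tau\le\frac{Cb}{k^2}.
\]
So the measure in the integral dominates $c^ke^{-Cb/k^2}$ times the law of $(\eta_i)_{i\in\mathcal I}$.

The sum $\sum U_i$ has a symmetric unimodal density supported in $[-Cn,Cn]$, and $\bar\lambda n\le Cb$. Hence $\PP(|\sum U_i|\le1/\bar\lambda)\ge c/b$. By symmetry, at least half of this probability remains if we also require $\sum\lambda_iU_i\ge0$. On this event
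\[
\sum(Y_i+\eta_i)\le0,\qquad\sum\lambda_i(Y_i+\eta_i)\ge\bar\lambda R-C+\bar\lambda|\mathcal I|\bar\eta=-C-1.
\]
Altogether $Z^-(z)\ge c^kb^{-3}e^{-Cb/k^2}K$, and $\log b\le2\log k+b/k^2$.
\end{proof}

\begin{proof}[Proof of \eqref{main1} and of $1+\Phi_+\simeq I$]
By \eqref{U}, $\Phi\ge-C$. By $(p_0)$ and \eqref{N}, $\tp_n(y,x)\ge p_0^{\,d}\,\tp_{n-d}(x,x)\ge cp_0^{\,d}/V_n(x)$, so $\Phi\le C(1+d)$. Proposition \ref{pU} then gives
\begin{equation}\label{astar}
a_*\le C(\Phi_++k)\le C(d+k).
\end{equation}
We claim that
\begin{equation}\label{low}
\Phi\le S_k+C(k+a_*/k^j)
\end{equation}
with $j=1$, and with $j=2$ if $a_*\le c_2n$. If $n<m_0$ or $y\in D(x,n)$, then $\Phi\le C\le S_k+Ck$. Otherwise \eqref{H2} gives $p_s(x,y)\le C\tp_n(x,y)$ for all $s\le n+1$, so
\[
\sum_zZ^-(z)\prod_{i=1}^{k-1}\mu(z_i)\le C\binom{n+1+k}k\tp_n(x,y)\le(C\tau)^k\,\tp_n(x,y).
\]
By \eqref{tail}, the chains with $a(z)\le a_*$ carry at least half of $e^{-S_k}$. Proposition \ref{pC} for these chains, together with $V_\tau(x)\le V_n(x)$, proves \eqref{low}.

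For $k=1$, \eqref{low} and Proposition \ref{pU} give $1+\Phi_+\simeq1+S_1\simeq I$. For general $k$ they give \eqref{main1} with $j=1$, because $a_*\le C(I+k)$ and $\log I\le2\log k+I/k^2$.

Finally let $n\ge C_0d$ with $C_0$ large. By \eqref{astar}, either $a_*\le c_2n$ or $k\ge cn$. In the first case $j=2$ is allowed in \eqref{low}. In the second $a_*\le Ck$, and $j=1$ already gives the error $Ck$.
\end{proof}

\subsection{The least action}

\begin{proof}[Proof of \eqref{main2}]
Lemma \ref{lE} gives $S_k\ge(1-\varepsilon)A_k-Ck\log(2/\varepsilon)$. With $\varepsilon=1/2$ we get $A_k\le C(I+k)$. With $\varepsilon=k/(I+k)$ we then get $S_k\ge A_k-Ck\log(2+I/k)$.

Conversely, choose $z$ and $(t_i)\in\mathcal T$ such that the numbers $L^i=L_{t_i}(z_{i-1},z_i)$ have sum at most $A_k+1$. Let $m_i=\lfloor t_i/(C_3(1+L^i))\rfloor$. For $0<i<k$ put $D_i=D(z_i,m_i\wedge m_{i+1})$ if $m_i\wedge m_{i+1}\ge1/\lambda_0$, and $D_i=\{z_i\}$ otherwise. In the latter case $\tau\le C(1+L^i+L^{i+1})$. So in both cases
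\[
\sum_{w\in D_i}\frac{\mu(w)}{V_\tau(w)}\ge c(1+L^i+L^{i+1})^{-C}.
\]
By Lemma \ref{lT}, every chain through the sets $D_i$ has action at most $A_k+Ck$. By concavity of the logarithm,
\[
S_k\le A_k+C\sum_i\log(2+L^i)\le A_k+Ck\log(2+I/k).
\]
This completes the proof of Theorem \ref{t2}.
\end{proof}

\subsection{The equivalence}\label{sret}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume 1 and take $F=E$. Since $I\le C(1+d)\le Cn$, we have $n\wedge\lceil I^\gamma\rceil\simeq I^\gamma$, and \eqref{main1} becomes \eqref{SE}. The bounds on $S$ and $I$ follow from \eqref{SE}, $1+\Phi_+\simeq I$, $UE$ and $PLE$.

Assume 3. Then $UE(F)$ holds, and $\tp_n(x,y)\ge c/V_n(x)$ for $d<n\wedge\delta f(x,n)$. We may take $\delta\le1/2$. Both \eqref{reg} and \eqref{U} are valid for this $F$. If $n\le\varepsilon_0F(x,R)$, the strong Markov property at the exit from $B(x,R)$ gives
\[
\tp_n(x,y)-\tp_n^{\,B(x,R)}(x,y)\le2\sup_{s\ge0,\ d(x,w)=R}p_s(y,w)\le\frac C{V(x,R)}.
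\]
By \eqref{reg}, $f(x,n)\le C\varepsilon_0^{1/\beta}R$. On an infinite connected graph $(VD)$ implies $V(x,R)\ge c(R/r)^cV(x,r)$ for $R\ge r\ge1$. So $PLE(F)$ holds for small $\varepsilon_0$, and 3 implies 2. Theorem \ref{tT} closes the circle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Letting $\lambda\to\infty$ in $G_\lambda(x,x)$ gives $\mu(x)\simeq\mu'(x)$. By $(p_0)$ the edge weights are comparable, hence so are volumes and resistances. By Theorem \ref{tT}, $E\simeq E'$. Therefore $V_t\simeq V'_t$ and $L_t=L'_t+O(1)$, which gives $I\simeq I'$ and $S_k=S'_k+O(k)$. Apply \eqref{main1} to both weights with $k=n\wedge\lceil I^\gamma\rceil$.
\end{proof}

\section{Optimality of the error term}\label{s5}

All constants in this section are absolute.

\subsection{The graphs}

Fix positive integers $h,k,a_1,a_2$ with $2\le a_1/a_2\le3$, and a positive multiple $N$ of $k$. A cell of type 1 is a path of $h$ edges. A cell of type 2 is a path of $2h$ edges with another path of $h$ edges hanging from its midpoint. Let $N_l=N$ for even $l$ and $N_l=N(1+1/k)$ for odd $l$.

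Take vertices $o_l$, $l\in\mathbb Z$. Join $o_{l-1}$ to $o_l$ by two routes, where route $i$ consists of $a_iN_l$ cells of type $i$ in series. The two routes form block $l$. The edges of route 1 have weight $1$, and those of route 2 have weight $w_l$. For $\mu$ we put $w_l=2$ for odd $l\in[1,2k]$, and for $\mu'$ we put $w_l=2$ for even $l\in[1,2k]$. All other $w_l$ equal $1$.

Spheres in this graph have a bounded number of vertices, so $V(x,R)\simeq R$ for $R\ge1$. Using $d(x,\cdot)\wedge d(x,y)$ as a test function, we see that the resistance between $x$ and $y$ is comparable to $d(x,y)$. By \cite[Theorem 1.3]{BCK}, these two facts and $(p_0)$ imply the two-sided Gaussian estimate. Hence $(wTC)$, $(H)$ and $E(x,R)\simeq R^2$ hold \cite{T}, and Theorem \ref{t2} gives $I\simeq1+d(x,y)^2/n$.

\subsection{The resolvent}

The matrix $G_\lambda$ is the inverse of the matrix of the quadratic form
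\[
Q_\lambda(u)=\sum_{\text{edges }xy}\mu_{x,y}\big(u(x)^2+u(y)^2-2e^{-\lambda}u(x)u(y)\big).
\]
We eliminate vertices by minimizing over the values at them. Put
\[
q_{\kappa,\theta}(u,v)=\kappa\Big((u^2+v^2)\coth\theta-\frac{2uv}{\sinh\theta}\Big)=\frac\kappa2\Big((u+v)^2\tanh\frac\theta2+(u-v)^2\coth\frac\theta2\Big).
\]
The forms $q_{\kappa,\theta}$ and $q_{\kappa,\theta'}$ in series give $q_{\kappa,\theta+\theta'}$. A direct computation shows that a cell of type $i$ with unit weights gives $q_{\kappa_i,\theta_i}$, where
\begin{gather*}
\theta_1=h\operatorname{arccosh}e^\lambda,\qquad\kappa_1^2=1-e^{-2\lambda},\\
\cosh\theta_2=3\cosh^2\theta_1-2,\qquad\frac{\kappa_2^2}{\kappa_1^2}=\frac{3\cosh^2\theta_1}{3\cosh^2\theta_1-1}\in[1,\tfrac32].
\end{gather*}
The ratio $\theta_2/\theta_1$ lies in $(2,3)$. It tends to $\sqrt6$ as $\theta_1\to0$, and $\theta_2-2\theta_1\to\log\frac32$ as $\theta_1\to\infty$.

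Write $\phi_i=a_i\theta_i$, so that $\phi_1\simeq\phi_2$, and $s_i(N)=\kappa_i/\sinh(N\phi_i)$. Block $l$ gives the form $q_{\kappa_1,N_l\phi_1}+w_lq_{\kappa_2,N_l\phi_2}$. For $i<j$, elimination of all vertices except $o_i,\dots,o_j$ leaves a tridiagonal matrix $\mathbf M$. Its form is the sum of the forms of the blocks $i+1,\dots,j$ and of two boundary terms $b_-u(o_i)^2+b_+u(o_j)^2$. By Cramer's rule,
\begin{equation}\label{cr}
G_\lambda(o_i,o_j)=\frac1{\det\mathbf M}\prod_{l=i+1}^j\big(s_1(N_l)+w_ls_2(N_l)\big).
\end{equation}

\begin{lemma}\label{lG}
$G_\lambda(x,y)\simeq G'_\lambda(x,y)$ for all $\lambda>0$ and all $x,y$.
\end{lemma}

\begin{proof}
Since $Q_\lambda\simeq Q'_\lambda$, the claim holds for $x=y$. Next let $x=o_i$, $y=o_j$, $i<j$.

By the second expression for $q_{\kappa,\theta}$, replacing $N_l$ by $N$ changes the form of a block by a factor between $(1+1/k)^{\pm1}$. Hence all boundary coefficients $b_\pm$, for both weights, are comparable to their common value $b$ in the graph with $N_l\equiv N$, $w_l\equiv1$. The determinant is affine in each of $b_\pm$ with nonnegative coefficients. So we may replace $b_\pm$ by $b$ at the cost of a bounded factor. This proves the claim if none of the blocks $1,\dots,2k$ lies between $o_i$ and $o_j$. The claim is also clear from \eqref{cr} if $j=i+1$.

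Let $0\le i<j\le2k$ with $j-i$ even. Replacing every $N_l$ by $N$ changes the determinant by a factor between $(1+1/k)^{\pm(2k+1)}$. After these replacements $\mathbf M$ and $\mathbf M'$ are mirror images of each other. So $\det\mathbf M\simeq\det\mathbf M'$.

In the ratio of the two products in \eqref{cr}, each pair of consecutive blocks contributes $H(N+N/k)/H(N)$, where $H=(1+2\rho)/(1+\rho)$ and $\rho=s_2/s_1$. We have $\rho(N)\simeq e^{N(\phi_1-\phi_2)}$. As $t\coth t$ is $1$-Lipschitz,
\[
\Big|\frac{d\log H}{d\log N}\Big|\le\min(\rho,\rho^{-1})\,N|\phi_1-\phi_2|\le C.
\]
So each of the at most $k$ pairs contributes $1+O(1/k)$, and the claim holds for these $i,j$.

For $i<l<j$ we have $G_\lambda(o_i,o_j)=G_\lambda(o_i,o_l)G_\lambda(o_l,o_j)/G_\lambda(o_l,o_l)$. Every interval splits into at most four of the kinds just treated, so the claim holds for all $i,j$. Finally,
\[
G_\lambda(x,y)=G^0_\lambda(x,y)+\sum_{i,j}\pi_i(x)G_\lambda(o_i,o_j)\pi_j(y).
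\]
Here $G^0_\lambda$ belongs to the walk killed on $\{o_l\}$, and $\pi_i$ is the discounted probability of entering this set at $o_i$. The $\pi_i$ are the same for both weights, and $G^0_\lambda$ changes by a factor at most $2$.
\end{proof}

\subsection{The heat kernel}

\begin{proof}[Proof of Theorem \ref{t3}]
The functions $s_1(N_l)$ and $w_ls_2(N_l)$ are generating functions of the passages through the two routes. The function $1/\det\mathbf M$ is a product of $j-i+1$ diagonal resolvent kernels of killed walks. All are power series in $e^{-\lambda}$ with nonnegative coefficients. By \eqref{cr}, the travel time $T$ from $o_i$ to $o_j$ can thus be generated as follows. Choose a route $r_l\in\{1,2\}$ in each block, independently and with odds $s_1(N_l):w_ls_2(N_l)$. Then add independent times with the generating functions $s_{r_l}(N_l)$ and $1/\det\mathbf M$.

We work at a point $\lambda_*$ where $\phi_1=\phi_2$. There $r_l=2$ has probability $w_l\kappa/(1+w_l\kappa)$, with $\kappa=\kappa_2/\kappa_1$. Its values $q$ for $w_l=2$ and $q'$ for $w_l=1$ satisfy $1/7\le q-q'\le1/6$.

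Let $x=o_0$, $y=o_{2k}$. We make two choices of the parameters and of numbers $v_1\ne v_2$. For each, and for both weights, we show that $\Xi=T-\sum_lN_lv_{r_l}$ satisfies
\begin{equation}\label{conc}
\PP\big(|\Xi|>\tfrac1{40}N|v_1-v_2|\big)\le Ce^{-ck}.
\end{equation}

\emph{1. The first choice.} Fix a value of $\theta_1$ at which $\theta_2/\theta_1$ has nonzero derivative and a rational value $a_1/a_2$. For given $h$ it determines $\lambda_*\simeq h^{-2}$. Put $N=k^2$ and $v_i=\phi_i'(\lambda_*)$. Then $v_1\simeq v_2\simeq|v_1-v_2|\simeq h^2$.

Let $\lambda=(1-u)\lambda_*$ with $|u|\le1/2$. Uniformly in $h$, we have $\phi_i\ge c$, and $\phi_i$ and $\log\kappa_i$ have bounded first and second derivatives in $u$. Also $Q_{\lambda_*}\le(1+C|u|)Q_\lambda$, which controls $\det\mathbf M$. Since $s_i(N)=2\kappa_ie^{-N\phi_i}/(1-e^{-2N\phi_i})$, a passage through $m$ blocks satisfies
\begin{equation}\label{mgf}
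\log\EE\big[e^{u\lambda_*\Xi}\mid(r_l)\big]\le Cm(Nu^2+|u|).
\end{equation}
Chernoff's bound with $m=2k$ and $u=\pm c/k$ gives \eqref{conc}.

\emph{2. The second choice.} Let $h=1$, $N=k$, $a_2=\lceil12\log k\rceil$ and $a_1=2a_2+1$. Put $v_1=a_1$ and $v_2=2a_2$. Then $N_lv_i$ is the length of route $i$, so $\Xi\ge0$. The equation $\phi_1=\phi_2$ reads $\theta_1=a_2(\theta_2-2\theta_1)$. For large $k$ it has a solution, with $a_2/3\le\theta_1\le a_2$. Thus $k^4/2\le e^{\lambda_*}\le k^C$.

For large $z=e^\lambda$ we have, up to factors $1+O(1/z)$, $e^{\theta_1}=2z$, $e^{\theta_2}=6z^2$ and $\kappa_i=1$, and a diagonal resolvent kernel at $o_l$ equals $1/\mu(o_l)$. Comparing the generating functions at $\lambda_*-1$ and $\lambda_*$, we get
\[
\EE e^{\Xi}\le\exp(Ca_2k^2e^{-\lambda_*})\le C.
\]
This gives \eqref{conc}.

\emph{3. Proof of statements 1 and 2.} For either choice put
\[
\Theta(s)=\frac{s-v_1\sum_{l=1}^{2k}N_l}{N(v_2-v_1)}.
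\]
Modulo $1$, $\Theta(T)$ equals $\nu/k+\Xi/(N(v_2-v_1))$, where $\nu$ is the number of odd $l$ with $r_l=2$. The law of $\nu$ is binomial with parameters $(k,q)$ for $\mu$ and $(k,q')$ for $\mu'$. Let $\mathcal N$ be the set of integers $s$ such that $-1\le\Theta(s)\le2k+2$ and $\Theta(s)$ is within $1/20$ of $q$ modulo $1$.

By \eqref{conc} and Hoeffding's inequality, for large $k$ we have $\PP(T\in\mathcal N)\ge1/2$ for $\mu$. For $\mu'$ the event $T\in\mathcal N\cup(\mathcal N+1)$ has probability at most $Ce^{-ck}$. That is,
\[
\sum_{n\in\mathcal N}e^{-\lambda_*n}p_n(x,y)\ge\tfrac12G_{\lambda_*}(x,y),\qquad
\sum_{n\in\mathcal N}e^{-\lambda_*n}\tp^{\,\prime}_n(x,y)\le Ce^{\lambda_*-ck}G'_{\lambda_*}(x,y).
\]
By Lemma \ref{lG} and $e^{\lambda_*}\le k^C$, some $n\in\mathcal N$ has $p_n(x,y)>e^{ck}\tp^{\,\prime}_n(x,y)$. In particular $n\ge d(x,y)$.

For the first choice $d(x,y)\simeq hk^3$ and $n\simeq h^2k^3$, so $I\simeq k^3$. For the second, $I\le Cd(x,y)\le Ck^2\log k$.

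\emph{4. Proof of statement 3.} Take the first choice with $h=1$, but now let $x=o_1$, $y=o_2$ and $n=\lfloor N(v_1+v_2)/2\rfloor$. By \eqref{mgf} with $m=1$, $\PP(T\in\{n,n+1\})\le Ce^{-cN}$, while $T<n$ and $T>n+1$ each have probability at least $c$. Hence $n\ge d(x,y)$, and for every $\lambda>0$
\[
e^{\lambda(n+1)}G_\lambda=e^{\lambda_*(n+1)}G_{\lambda_*}\EE e^{(\lambda-\lambda_*)(n+1-T)}\ge ce^{\lambda_*(n+1)}G_{\lambda_*}\ge ce^{cN}\tp_n(x,y).
\]
So $I\le C+(\Phi-cN+C\log N)_+$. Since $\Phi\simeq I\simeq N=k^2$, we get $\Phi\ge(1+c)I$ for large $k$.
\end{proof}

\bigskip
\noindent\textbf{List of the main conditions and notation}
\medskip

\noindent\begin{tabular}{ll}
$(p_0)$, $(VD)$ & controlled weights, volume doubling\\
$(wTC)$, $(H)$ & weak time comparison, elliptic Harnack inequality\\
$UE(F)$, $PLE(F)$ & upper estimate, particular lower estimate\\
$SE(F)$ & sharp two-sided estimate \eqref{SE}\\
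$G_\lambda$, $L_t$ & resolvent kernel, action of one link\\
$A_k$, $S_k$, $I$ & least action, summed exponent and its size \eqref{AS}\\
$T$, $M(\lambda)$ & travel time and its mean
\end{tabular}

\end{document}
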